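\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ORC}{\Omega_{\mathrm{RC}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{A short proof of the rank theorem for sparse Bernoulli matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with independent Bernoulli($p$) entries. Fix a
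positive integer $\beta$ and let $\frac{\log n}{n}\le p\le c_\beta$. We show
that for all $t\ge0$,
\begin{align*}
&\Prob\big\{s_{n-\beta+1}(A)\le t\,n^{-1-o(1)}(pn)^{-4}\big\}\\
&\qquad\le t+(1+o(1))\,\Prob\{A\text{ has $\beta$ zero rows or $\beta$ zero columns}\}.
\end{align*}
This is a theorem of Huang, with a better threshold. The proof is short and
treats all $p$ at once. Its only outside inputs are the inequalities of Esseen
and Rogozin and a standard bound on the operator norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a random matrix with discrete entries is singular, one expects the cause to
be visible in one or two of its rows or columns. For $n\times n$ matrices of
independent uniform signs, Koml\'os \cite{Kom67} proved that the singularity
probability tends to zero, and Kahn, Koml\'os and Szemer\'edi \cite{KKS95} proved
that it is exponentially small. After improvements in \cite{TV07,BVW10},
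Tikhomirov \cite{Tik20} found the rate $(\frac12+o(1))^n$. Recently Hu, Song and
Wu \cite{HSW26} obtained the asymptotic $(2+o(1))n^22^{-n}$, which is the
probability that two rows or two columns agree up to sign.

Throughout this paper, $A$ is an $n\times n$ matrix with independent
Bernoulli($p$) entries, where $p$ may depend on $n$, and
$s_1(A)\ge\dots\ge s_n(A)$ are its singular values. For this model the
expectation takes the following form; see \cite{LT22}.

\begin{conj}\label{conj}
If $\limsup p<\frac12$, then
\[
\Prob\{A\text{ is singular}\}=(1+o(1))\,\Prob\{A\text{ has a zero row or a zero column}\}.
\]
\end{conj}

Basak and Rudelson \cite{BR21} proved this for $pn\le\log n+o(\log\log n)$, and
Jain, Sah and Sawhney \cite{JSS20} proved it for fixed $p$. Most of the sparse
range is covered by the next result.

\begin{theorem}[Litvak--Tikhomirov \cite{LT22}]\label{thm:LT}
There is an absolute constant $C$ such that, for $C\frac{\log n}{n}\le p\le C^{-1}$
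and $t>0$,
\[
\Prob\big\{s_n(A)\le t\exp(-3\log^2(2n))\big\}\le t+(2+o(1))\,n(1-p)^n.
\]
\end{theorem}

The same question can be asked about the corank. For fixed $p$, the exponential
rate of the probability of a given corank was found by Jain, Sah and Sawhney
\cite{JSS22}, and Song and Wang \cite{SW26} allowed the corank to grow slowly. In
the sparse range, Huang \cite{Hua20} determined the exact asymptotic for every
fixed corank, down to $p=\frac{\log n}n$. For a positive integer $\beta$, let
\[
\ORC:=\{A\text{ has fewer than $\beta$ zero rows and fewer than $\beta$ zero columns}\}.
\]

\begin{theorem}[Huang \cite{Hua20}]\label{thm:Huang}
For every positive integer $\beta$ there is $c_\beta>0$ such that, for large $n$,
$\frac{\log n}{n}\le p\le c_\beta$ and $t\ge0$,
\[
\Prob\big\{s_{n-\beta+1}(A)\le t\,n^{-2\beta+1+o(1)}(pn)^{-7}\big\}
\le t+(1+o(1))\,\Prob(\ORC^c).
\]
\end{theorem}

(In \cite{Hua20} this is displayed with an equality sign. The upper bound is what
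is meant, and the matching lower bound at $t=0$ is trivial.) The proof in
\cite{Hua20} is the only one we know. It treats two ranges of $p$ separately,
divides $\R^n$ into five classes of vectors, and imports the main technical
theorem of \cite{LT22}, on the degree of unstructuredness of random normal
vectors. Ferber, Kwan and Sauermann \cite{FKS22} have a simple proof that $A$ is
invertible with probability $1-o(1)$ when $p\le\frac12$ and
$\liminf pn/\log n>1$, but it gives neither the sharp probability nor a bound on
singular values.

We give a short, self-contained proof of the following statement.

\begin{theorem}\label{thm:main}
For every positive integer $\beta$ there are $c_\beta,C_\beta,n_\beta>0$ such
that, for $n\ge n_\beta$, $\frac{\log n}{n}\le p\le c_\beta$ and $t\ge0$,
\[
\Prob\Big\{s_{n-\beta+1}(A)\le t\,n^{-1-\frac{C_\beta}{\log\log n}}(pn)^{-4}\Big\}
\le t+\big(1+C_\beta e^{-pn/2}\big)\,\Prob(\ORC^c).
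\]
\end{theorem}

Since $n^{-2\beta+1}(pn)^{-7}\le n^{-1}(pn)^{-4}$, this contains
Theorem~\ref{thm:Huang}. On $\ORC^c$ the corank is at least $\beta$, so the case
$t=0$ gives the following.

\begin{corollary}
Under the same assumptions,
\[
\Prob\{\operatorname{corank}A\ge\beta\}=\big(1+O_\beta(e^{-pn/2})\big)\,\Prob(\ORC^c).
\]
\end{corollary}

\subsection{Outline of proof}

Put $d=pn$. If $s_{n-\beta+1}(A)$ is small, then $A$ and $A^\top$ each nearly
annihilate a subspace of dimension $\beta$. We select one unit vector from each
subspace. Only two classes of vectors appear. A unit vector is \emph{spread} if
at least $K/p$ of its coordinates have size at least $b=n^{-1/2-o(1)}d^{-3/2}$,
where $K$ is a constant. Otherwise it is \emph{steep}.

\subsubsection*{Steep vectors}
Columns with few ones are the obstacle here. A single first moment computation,
valid for all $p$, shows that either there are at most $\beta$ of them or no two
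of them are close in the bipartite graph of $A$. In both cases they become
harmless once $\beta-1$ columns are deleted. An expansion estimate and the norm
bound then show that no steep vector supported on the remaining columns is nearly
annihilated. So both selected vectors can be taken to be spread.

\subsubsection*{Spread vectors}
Let $X$ be a fresh row with not too few ones. We need anticoncentration of
$\ip Xx$, down to exponentially small scales, for every spread $x$ that $A$
nearly annihilates. This is the step for which \cite{Hua20} relies on
\cite{LT22}, and it is where we save the most.

Rescale $x$ to a vector $z$ with coordinates of typical size one. Call $z$
\emph{resonant} up to $T$ if $\frac1n\sum_je^{\ii\theta z_j}$ has modulus at least
$\gamma$ at $r$ separated frequencies in $[0,T]$, where $\gamma$ and $r$ are
constants. If $z$ is not resonant, Esseen's inequality gives anticoncentration.
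If it is, many of its coordinates lie where a certain trigonometric polynomial
with small $L^2$ norm is large, so resonant vectors fill a volume of only
$C^nr^{-\gamma n/8}$. For large $r$ this beats every factor $C^n$ in a union
bound, and we can exclude resonance up to $T=2,4,8,\dots$ in turn. Almost constant
vectors need no separate treatment, because they are resonant.

\subsubsection*{Conclusion}
A spread approximate null vector of $A^\top$ forces many rows of $A$ to be almost
orthogonal to an approximate null vector of the other rows, which is unlikely by
anticoncentration. We never pass to a square submatrix. This avoids the union
bound over submatrices that costs a factor $n^{2\beta-2}$ in \cite{Hua20}.

\subsubsection*{Ideas taken from earlier work}
Isolating the sparse columns is an idea of \cite{CV08,BR21}, and deleting
$\beta-1$ of them is from \cite{Hua20}. Steep vectors, and the use of rows that
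meet a set of columns exactly once, come from \cite{LLTTY19,LT22}. Expansion is
combined with a norm bound to control Euclidean tails in \cite{BR17}; see also
\cite{GMM21}. From \cite{LT22} we take the restriction to rows with many ones and
the refinement of nets in the direction of the all-ones vector. Counting
structured vectors by sampling a random vector is Tikhomirov's inversion of
randomness \cite{Tik20}. It has Fourier versions in \cite{LT22,LTV21} and, for
fixed entry distributions, in \cite{HSW26,Gon26}, where moments of growing order
are used. The decomposition by scales follows \cite{RV08}, and the use of
multiples of a frequency goes back to Hal\'asz \cite{Hal77}. The last step
combines an argument of Tao and Vu \cite{TV09} with the averaging over rows of
\cite{RV08}. What we believe to be new is the resonance criterion with its volume
bound, and the uniform treatment of all $p$ and $\beta$.

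\subsubsection*{Structure of the paper}
Section~\ref{sec:notation} fixes notation and states the three quoted results.
Part~1 treats steep vectors. Part~2 treats spread vectors and proves
Theorem~\ref{thm:main}.

\section{Notation and standard probability estimates}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm and for the operator norm, and $\one$
for the all-ones vector. For $x\in\R^n$, the numbers $x_1^*\ge\dots\ge x_n^*$ are
the $|x_j|$ in decreasing order, and $x_S$ is the coordinate projection onto
$S\subseteq[n]$. The rows of $A=(a_{ij})$ are $X_1,\dots,X_n$, and $X$ is a vector
with the same law. We identify a column with its index.

The integer $\beta$ is fixed, and $C,c$ denote positive constants that depend only
on $\beta$ and may change from line to line. We always assume that $d=pn\ge\log n$,
that $n$ is large and that $p$ is small. How large and how small may depend on
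$\beta$ and on the parameters $K,L,r$ of the statement at hand. In the end these
take finitely many values determined by $\beta$, and this defines $n_\beta$ and
$c_\beta$. Note that $n^{o(1)}d^{C}=e^{o(d)}$.

Set
\[
R:=2\beta+2,\qquad \lambda:=n(1-p)^n,
\]
so that $e^{-2d}\le\lambda\le ne^{-d}\le1$. Counting matrices with exactly $\beta$
zero columns gives
\begin{equation}\label{eq:lower}
\Prob(\ORC^c)\ge\binom n\beta\Big(\frac\lambda n\Big)^\beta\Big(1-\frac1n\Big)^{n-\beta}
\ge\frac{\lambda^\beta}{e\beta^\beta}.
\end{equation}
A probability is \emph{negligible} if it is at most $Ce^{-d/2}\lambda^\beta$, and we
use the same word for events. In particular $Ce^{-(R-1)d}$ is negligible, and so is
$e^{-cn}$ when $p$ is small in terms of $c$.

For a real random variable $\xi$, let
$\mathcal L(\xi,u):=\sup_{a\in\R}\Prob\{|\xi-a|\le u\}$. The constants in the next
three theorems are absolute.

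\begin{theorem}[Esseen \cite{Ess66}]\label{thm:Esseen}
For $u>0$, we have
$\mathcal L(\xi,u)\le Cu\int_0^{1/u}|\E e^{\ii\theta\xi}|\,d\theta$.
\end{theorem}

\begin{theorem}[Rogozin \cite{Rog61}]\label{thm:Rogozin}
If $\xi_1,\dots,\xi_m$ are independent and $0<u_j\le u$, then
\[
\mathcal L\Big(\sum_j\xi_j,u\Big)\le
Cu\Big(\sum_ju_j^2\big(1-\mathcal L(\xi_j,u_j)\big)\Big)^{-1/2}.
\]
\end{theorem}

\begin{theorem}[Bandeira--van Handel {\cite[Corollary 3.12, Remark 3.13]{BvH16}}]
\label{thm:norm}
Let $W$ be an $n\times n$ matrix with independent centered entries, bounded by $1$
in absolute value and of variance at most $p$. Then for $u\ge0$,
\[
\Prob\{\|W\|\ge C\sqrt{pn}+u\}\le2ne^{-cu^2}.
\]
\end{theorem}

The last result is stated in \cite{BvH16} for symmetric matrices; apply it to
$\big(\begin{smallmatrix}0&W\\W^\top&0\end{smallmatrix}\big)$. Since $d\ge\log n$,
it provides $C_0=C_0(\beta)\ge1$ with
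\begin{equation}\label{eq:norm}
\Prob\{\|A-\E A\|>C_0\sqrt d\}\le e^{-Rd}.
\end{equation}

Finally, fix $\eps\in(0,\frac12)$ with $\eps(2+\log\frac1\eps)\le\frac1{4\beta+4}$,
and put $C_1:=2R+4$ and $C_2:=4C_1/\eps$. Fix $\kappa>0$ with
\begin{equation}\label{eq:kappa}
16C_0^2\kappa\le1,\qquad \log\frac1{2\kappa}\ge2C_2,
\end{equation}
and let $k:=\lfloor\kappa/p\rfloor$. Since $p$ is small, $k\ge\kappa/(2p)\ge4R$.

\part{Steep vectors}

\section{Sparse rows and columns, and expansion of $A$}

\subsection{Narrow rows and columns}

A row or column is \emph{narrow} if it has fewer than $\eps d$ ones, and \emph{wide}
otherwise. Let $B\sim\operatorname{Bin}(n-1,p)$ and $q:=\Prob\{B<\eps d\}$. A given row
or column is narrow with probability at most $q$. Markov's inequality for $\eps^B$
and the bound $1-p+\eps p\le(1-p)e^{2\eps p}$ give
\begin{equation}\label{eq:q}
q\le\eps^{-\eps d}(1-p+\eps p)^{n-1}\le2(1-p)^ne^{d/(4\beta+4)}\le e^{-d/2}.
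\end{equation}

Let $\Omega_0$ be the event that $\|A-\E A\|\le C_0\sqrt d$ and that $A$ has at most
$k$ narrow rows and at most $k$ narrow columns.

\begin{lemma}\label{lem:Omega0}
The event $\Omega_0^c$ is negligible. On $\Omega_0$, every row and every column has
at most $4C_0^2d$ ones.
\end{lemma}

\begin{proof}
There are $k$ narrow rows with probability at most
\[
(enq/k)^k\le(2ede^{-d/2}/\kappa)^k\le e^{-dk/4}\le e^{-Rd},
\]
and likewise for columns. Together with \eqref{eq:norm}, this proves the first
claim. For the second, each one contributes at least $\frac14$ to the squared norm
of its row and of its column in $A-\E A$.
\end{proof}

Two distinct columns are \emph{adjacent} if they have a one in the same row. They
are \emph{linked} if they are adjacent or are both adjacent to a third column. The
next lemma is the only place where the exact order of $\Prob(\ORC^c)$ matters.

\begin{lemma}\label{lem:J}
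Outside a negligible event, the following holds. If $A$ has fewer than $\beta$ zero
columns, then there is $J\subseteq[n]$ with $|J|\ge n-\beta+1$ such that the narrow
columns in $J$ are nonzero and no two of them are linked.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that there are $\beta+1$ narrow columns, two of which
are linked. On $\mathcal B$, there are distinct narrow columns
$j_1,\dots,j_{\beta+1}$ for which one of the following holds.
\begin{itemize}
\item There is a row $i$ with $a_{ij_1}=a_{ij_2}=1$.
\item There are rows $i_1\ne i_2$ and a further column $j_0$ with
$a_{i_1j_1}=a_{i_1j_0}=a_{i_2j_0}=a_{i_2j_2}=1$.
\end{itemize}
Indeed, if no two narrow columns are adjacent, then the third column $j_0$ is wide
and the two rows differ. In each narrow column at most one entry is prescribed, and
the other entries contain fewer than $\eps d$ ones with probability at most $q$.
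Hence, by \eqref{eq:q} and $\lambda/n\le e^{-d}$,
\[
\Prob(\mathcal B)\le(np^2+n^3p^4)(nq)^{\beta+1}
\le\frac{2d^4}{n}(2\lambda)^{\beta+1}e^{d/4}
\le2^{\beta+2}d^4e^{-3d/4}\lambda^\beta,
\]
which is negligible.

Suppose that $\mathcal B$ fails and that fewer than $\beta$ columns are zero. If
there are more than $\beta$ narrow columns, no two are linked, and we delete the zero
columns. If there are exactly $\beta$, we keep a nonzero one and delete the rest. If
there are fewer than $\beta$, we delete them all.
\end{proof}

\subsection{Expansion}

For a set $S$ of columns, let $D(S)$ be the number of entries $a_{ij}=1$ with
$j\in S$ whose row has at least two ones in $S$.

\begin{lemma}\label{lem:expansion}
Fix $K\ge1$ and let $\ell=\lceil K/p\rceil$. Outside a negligible event:
\begin{enumerate}
\item[(i)] $D(S)\le C_1d|S|/\log\frac1{p|S|}$ whenever $1\le|S|\le2k$;
\item[(ii)] whenever $S\subseteq S'$, $|S|=k$ and $|S'|=\ell$, some row has exactly
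one nonzero entry in $S'$, and this entry lies in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|S|=m$ and $\zeta=(pm)^{-1/2}>1$. The rows contribute to $D(S)$
independently, and the contribution $Y$ of one row satisfies
\[
\E\zeta^Y\le1+\sum_{j\ge2}\frac{(pm\zeta)^j}{j!}\le1+pm.
\]
Thus $\E\zeta^{D(S)}\le e^{md}$, and (i) fails for $S$ with probability at most
$e^{md-C_1md/2}=e^{-(R+1)md}$. There are at most $n^m\le e^{md}$ sets of size $m$.
Summing over $m$ gives at most $2e^{-Rd}$.

(ii) For fixed $S$ and $S'$, each row has the required form with probability
$kp(1-p)^{\ell-1}\ge\frac12\kappa e^{-2K}$. There are at most
$2^\ell\binom n\ell\le(2ed)^{2Kn/d}=e^{o(n)}$ pairs $S,S'$. So (ii) fails with
probability at most $\exp(-\frac14\kappa e^{-2K}n)\le e^{-Rd}$.
\end{proof}

\section{Steep vectors for a typical $A$}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:steep}
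There is $C_*>0$, depending only on $\beta$, with the following property. Let
\begin{equation}\label{eq:b}
b:=n^{-\frac12-\frac{C_*}{\log\log n}}\,d^{-3/2}.
\end{equation}
Fix $K\ge1$ and let $\ell=\lceil K/p\rceil$. Outside a negligible event, if $A$ has
fewer than $\beta$ zero columns, then there is $J\subseteq[n]$ with
$|J|\ge n-\beta+1$ such that
\[
\max\{x_\ell^*,\|Ax\|\}\ge b\qquad\text{for every unit vector $x$ supported on $J$.}
\]
\end{theorem}

We first show that the large mean of $A$ does not affect sparse vectors.

\begin{lemma}\label{lem:head}
On $\Omega_0$, for all $x\in\R^n$ and $S\subseteq[n]$ with $|S|\le2k$,
\[
\|Ax_S\|\le2\|Ax\|+2C_0\sqrt d\,\|x-x_S\|.
\]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\one^\perp$. By Lemma~\ref{lem:Omega0}
and \eqref{eq:kappa}, the vector $Ax_S$ has at most $8C_0^2dk\le n/2$ nonzero
coordinates. By Cauchy--Schwarz, $\ip{Ax_S}{\one}^2/n\le\frac12\|Ax_S\|^2$, so
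$\|Ax_S\|\le2\|PAx_S\|$. Now write $PAx_S=PAx-PA(x-x_S)$ and use $PA=P(A-\E A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steep}]
Assume that $\Omega_0$ and the conclusions of Lemmas~\ref{lem:J}
and~\ref{lem:expansion} hold. Take $J$ from Lemma~\ref{lem:J}, and let $N$ be the set
of narrow columns in $J$, so that $|N|\le k$. Let $x$ be a unit vector supported on
$J$. For $0\le m\le k$, let $S_m$ consist of the $m$ indices in $J\setminus N$ with
the largest $|x_j|$, and put
\[
\tau_m:=\|x-x_{N\cup S_m}\|.
\]

\smallskip\noindent\underline{Step 1: Comparing two tails.}
For $1\le m\le k$, let $\mu(m):=\lfloor C_2m/\log\frac1{2pm}\rfloor$. By
\eqref{eq:kappa}, $\mu(m)\le m/2$. We claim that
\begin{equation}\label{eq:step}
\tau_{\mu(m)}+\|Ax\|\le C\,(\tau_m+\|Ax\|).
\end{equation}

Call an entry $a_{ij}=1$ with $j\in S_m$ \emph{private} if row $i$ has no other one in
$N\cup S_m$. Let $S'$ consist of $S_m$ and the members of $N$ adjacent to it. Each
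column of $S_m$ is adjacent to at most one member of $N$, so $|S'|\le2m$. Every one
in $S_m$ that is not private is counted by $D(S')$, and Lemma~\ref{lem:expansion}(i)
gives $D(S')\le2C_1dm/\log\frac1{2pm}$. Each column of $S_m$ has at least $\eps d$
ones. Hence all but at most $\mu(m)$ of these columns have at least $\eps d/2$
private ones.

If $a_{ij}$ is private, then the $i$th coordinate of $Ax_{N\cup S_m}$ equals $x_j$.
The exceptional columns carry at most as much of the norm of $x$ as $S_{\mu(m)}$
does. Together with Lemma~\ref{lem:head}, this gives
\[
\frac{\eps d}2\big(\tau_{\mu(m)}^2-\tau_m^2\big)\le\|Ax_{N\cup S_m}\|^2
\le\big(2\|Ax\|+2C_0\sqrt d\,\tau_m\big)^2,
\]
and \eqref{eq:step} follows.

\smallskip\noindent\underline{Step 2: Iteration.}
Let $m_0=k$, and let $m_{i+1}=\mu(m_i)$ as long as $m_i\ge1$. Then $m_i\le2^{-i}k$, so
$\log\frac1{2pm_i}\ge2C_2+i\log2\ge\frac{i+1}2$. Therefore $m_{i+1}\le2C_2m_i/(i+1)$
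and $m_i\le(2C_2)^in/i!$. So $m_h=0$ for some $h\le2\log n/\log\log n$, and
\[
\tau_0+\|Ax\|\le C^h(\tau_k+\|Ax\|)\le C^h\big(\sqrt n\,x_k^*+\|Ax\|\big).
\]

\smallskip\noindent\underline{Step 3: Conclusion.}
The columns in $N$ have disjoint nonempty supports. Hence, by Lemma~\ref{lem:head},
$\|x_N\|\le\|Ax_N\|\le2\|Ax\|+2C_0\sqrt d\,\tau_0$.

Next, apply Lemma~\ref{lem:expansion}(ii) to the positions of the $k$ largest and
the $\ell$ largest coordinates of $x$. The row it provides has at most $4C_0^2d$
ones, so $x_k^*\le\|Ax\|+4C_0^2d\,x_\ell^*$. Altogether,
\[
1\le\|x_N\|+\tau_0\le C\sqrt d\,(\tau_0+\|Ax\|)
\le C^{h+1}d^{3/2}\sqrt n\,\max\{x_\ell^*,\|Ax\|\},
\]
where $C$ does not depend on $K$. This proves the theorem.
\end{proof}

\part{Spread vectors and proof of the main theorem}

\section{Anticoncentration for spread vectors}

A row vanishes with probability about $e^{-d}$, which is far larger than the
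probabilities we need to reach. We therefore measure concentration on wide rows only:
\[
Q(x,u):=\sup_{a\in\R}\Prob\{|\ip Xx-a|\le u\text{ and $X$ is wide}\}.
\]
The goal of this section is the following theorem, in which $b$ is given by
\eqref{eq:b}.

\begin{theorem}\label{thm:spread}
There are $K,L\ge1$, depending only on $\beta$, such that the following holds outside
a negligible event, with $\ell=\lceil K/p\rceil$. Every unit vector $x$ with
$x_\ell^*\ge b$ satisfies
\[
Q(x,u)\le Lu/b\qquad\text{for all }u\ge\max\{\|Ax\|,e^{-Rd}\}.
\]
\end{theorem}

Let $\gamma:=e^{-(R+2)/\eps}<\frac12$. For $z\in\R^n$, put
\[
f_z(\theta):=\frac1n\sum_{j=1}^ne^{\ii\theta z_j},\qquad
\psi_z(\theta):=1-\operatorname{Re}f_z(\theta).
\]
For a positive integer $m$ we have $|\sin mt|\le m|\sin t|$, and therefore
\begin{equation}\label{eq:dilate}
\psi_z(m\theta)\le m^2\psi_z(\theta).
\end{equation}

\begin{definition}
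Let $r\ge3$ be an integer and $T\ge1$. A vector $z$ is \emph{$(r,T)$-resonant} if
there are $\theta_1,\dots,\theta_r\in[0,T]$, at mutual distances at least $1$, with
$|f_z(\theta_\nu)|\ge\gamma$ for every $\nu$.
\end{definition}

\subsection{Non-resonant vectors}

\begin{lemma}\label{lem:nonres}
If $z$ is not $(r,T)$-resonant, then:
\begin{enumerate}
\item[(i)] the set $\{\theta\in[0,T]:|f_z(\theta)|\ge\gamma\}$ has measure at most $2r$;
\item[(ii)] $\psi_z(\theta)\ge1/(2r^2)$ for $1\le\theta\le T/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal $1$-separated subset of the set in (i) has fewer than $r$ points, which
gives (i). If (ii) failed at $\theta$, then by \eqref{eq:dilate} we would have
$\operatorname{Re}f_z\ge\frac12$ at $\theta,2\theta,\dots,r\theta$.
\end{proof}

\begin{lemma}\label{lem:Fourier}
Fix $r\ge3$. Let $0<\alpha\le1$ and $1\le T\le e^{Rd}$. Suppose that $z$ is not
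$(r,T)$-resonant and that $\psi_z(\theta)\ge\alpha^2\theta^2$ on $[0,1]$. Then
\[
Q(z,u)\le\frac{C_3u}{\alpha\sqrt d}\qquad\text{for all }u\ge r/T,
\]
where $C_3\ge1$ is an absolute constant. In particular, $C_3$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $F(\theta):=\E\big[e^{\ii\theta\ip Xz}1_{\{X\text{ wide}\}}\big]$. By
Theorem~\ref{thm:Esseen}, applied conditionally on $X$ being wide, it suffices to show
that $\int_0^{T/r}|F|\le3/(\alpha\sqrt d)$. We use two bounds on $F$.

First, $|1-p+pe^{\ii t}|^2=1-2p(1-p)(1-\cos t)$. With \eqref{eq:q}, this gives
\begin{equation}\label{eq:F1}
|F(\theta)|\le e^{-d\psi_z(\theta)/2}+e^{-d/2}\qquad\text{for all }\theta.
\end{equation}

Second, we claim that
\begin{equation}\label{eq:F2}
|F(\theta)|\le2e^{-(R+1)d}\qquad\text{if }|f_z(\theta)|\le\gamma.
\end{equation}
This is a Cauchy estimate of a kind familiar for elementary symmetric polynomials
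(compare \cite{Tao23}). Consider the polynomial
\[
G(w):=\E\big[w^{\ip X\one}e^{\ii\theta\ip Xz}\big]
=\prod_{j=1}^n\big(1+p(we^{\ii\theta z_j}-1)\big)=\sum_mG_mw^m,
\]
for which $F(\theta)=\sum_{m\ge\eps d}G_m$. For complex $\zeta$ we have
$|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$. So on the circle
$|w|=1/\gamma$, for $p\le\gamma^2/2$,
\[
|G(w)|\le\exp\big(d\,(|wf_z(\theta)|-1)+2dp/\gamma^2\big)\le e^d.
\]
Hence $|G_m|\le e^d\gamma^m$ and $|F(\theta)|\le2e^d\gamma^{\eps d}$, which is
\eqref{eq:F2}.

On $[0,1]$ we use \eqref{eq:F1}. On $[1,T/r]$ we use \eqref{eq:F1} and
Lemma~\ref{lem:nonres} where $|f_z|\ge\gamma$, and \eqref{eq:F2} elsewhere. This yields
\[
\int_0^{T/r}|F|\le\int_0^\infty e^{-d\alpha^2\theta^2/2}\,d\theta
+2re^{-d/(4r^2)}+(2r+1)e^{-d/2}+2e^{-d}\le\frac3{\alpha\sqrt d}
\]
when $n$ is large in terms of $r$.
\end{proof}

\subsection{Resonant vectors}

We work inside the set
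\[
\mathcal G:=\Big\{z\in\R^n:\ \|z\|_\infty\le e^d,\ \ \sum_{j=1}^n\log(1+z_j^2)\le2n\Big\}.
\]

\begin{lemma}\label{lem:count}
Fix $r\ge3$. Let $1\le T\le e^{Rd}$ and $\eta=\gamma/(8T)$. Among the cubes
$\eta(m+[0,1)^n)$ with $m\in\Z^n$, at most $(CT)^nr^{-\gamma n/8}$ contain an
$(r,T)$-resonant vector of $\mathcal G$. Here $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $V$ be the union of these cubes, and let $Z$ have independent standard Cauchy
coordinates. If $v$ lies in the same cube as $z\in\mathcal G$, then
$1+v_j^2\le3(1+z_j^2)$. So the density $\prod_j(\pi(1+v_j^2))^{-1}$ of $Z$ is at least
$(3\pi e^2)^{-n}$ on $V$. It therefore suffices to prove that
\begin{equation}\label{eq:Cauchy}
\Prob\{Z\in V\}\le(2e)^n(r/3)^{-\gamma n/8}.
\end{equation}

Let $z\in\mathcal G$ be resonant, with frequencies $\theta_1,\dots,\theta_r$. Choose
$\omega_\nu\in\{\pm1,\pm\ii\}$ with
$\operatorname{Re}(\omega_\nu f_z(\theta_\nu))\ge\gamma/2$. Let
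$H=\lceil8e^d/\gamma\rceil$, and round each $\theta_\nu$ down to a multiple
$\theta_\nu'$ of $1/H$. Since $H$ is an integer, the $\theta'_\nu$ are still
$1$-separated. For $v$ in the cube of $z$,
\[
|\theta_\nu'v_j-\theta_\nu z_j|\le T\eta+e^d/H\le\gamma/4,
\]
so $\operatorname{Re}(\omega_\nu f_v(\theta'_\nu))\ge\gamma/4$. Averaging over $\nu$, we
obtain
\begin{equation}\label{eq:g}
\sum_{j=1}^n|g(v_j)|\ge\frac{\gamma n}4,\qquad\text{where }
g(t):=\frac1r\sum_{\nu=1}^r\omega_\nu e^{\ii\theta_\nu't}.
\end{equation}
The number of possible functions $g$ is at most $(4(TH+1))^r\le e^{(R+2)dr}$, which is
at most $e^n$ because $p$ is small.

Fix one such $g$. Since $\E e^{\ii\theta Z_1}=e^{-|\theta|}$,
\[
\E|g(Z_1)|^2\le\frac1{r^2}\sum_{\nu,\nu'}e^{-|\theta'_\nu-\theta'_{\nu'}|}\le\frac3r.
\]
Let $\rho=\sqrt{r/3}\ge1$. As $|g|\le1$, convexity gives
$\E\rho^{|g(Z_1)|}\le1+\rho\,\E|g(Z_1)|\le2$. By Markov's inequality, $v=Z$ satisfies
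\eqref{eq:g} with probability at most $2^n\rho^{-\gamma n/4}$. A union bound over $g$
proves \eqref{eq:Cauchy}.
\end{proof}

\begin{proposition}\label{prop:key}
For every $L\ge1$ there is an integer $r=r(L)\ge3$, depending only on $L$ and $\beta$,
with the following property. For each $1\le T\le e^{Rd}$, the probability is at most
$e^{-n}$ that $\Omega_0$ holds and some $(r,T)$-resonant $z\in\mathcal G$ satisfies
\begin{equation}\label{eq:key}
Q\big(z,\sqrt d/T\big)\le L/T\qquad\text{and}\qquad\|Az\|\le\sqrt{dn}/T.
\end{equation}
\end{proposition}

\begin{proof}
Put $u=\sqrt d/T$. Let $\mathcal S$ be the deterministic set of $(r,T)$-resonant
$z\in\mathcal G$ with $Q(z,u)\le L/T$. Cut each cube of Lemma~\ref{lem:count} into $n$
cells, on each of which $\ip\cdot\one$ varies by at most $\eta$. Choose one point of
$\mathcal S$ in every cell that meets $\mathcal S$. This gives a set
$\mathcal N\subseteq\mathcal S$ with $|\mathcal N|\le(CT)^nr^{-\gamma n/8}$.

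If $z$ and $z'$ lie in the same cell, then on $\Omega_0$,
\[
\|A(z-z')\|\le\|A-\E A\|\,\eta\sqrt n+p\eta\sqrt n\le(C_0+1)u\sqrt n.
\]
So the event in the proposition produces $z'\in\mathcal N$ with
$\|Az'\|\le(C_0+2)u\sqrt n$.

Fix $z'\in\mathcal N$. Splitting $\R$ into intervals of length $u$, we get
\[
\E\big[e^{-\ip X{z'}^2/u^2}1_{\{X\text{ wide}\}}\big]
\le2Q(z',u)\sum_{m\ge0}e^{-m^2}\le3L/T.
\]
On $\Omega_0$ some $n-k$ rows are wide. Take a union bound over the set of these rows,
and use Markov's inequality and independence. Since $T^k\le e^{Rdk}\le e^{Rn}$,
\begin{align*}
\Prob\big(\Omega_0\cap\{\|Az'\|\le(C_0+2)u\sqrt n\}\big)
&\le2^ne^{(C_0+2)^2n}(3L/T)^{n-k}\\
&\le(CL/T)^n.
\end{align*}
Summing over $\mathcal N$ gives $(CLr^{-\gamma/8})^n$, with $C$ independent of $L$ and
$r$. This is at most $e^{-n}$ when $r$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spread}}

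We apply Proposition~\ref{prop:key} with two values of its parameter. The first
controls low frequencies. This fixes the constant in Lemma~\ref{lem:Fourier}, and the
second then handles all higher frequencies.

Let $L_1\ge1$ be at least three times the constant in Theorem~\ref{thm:Rogozin}, and set
\[
r_1:=r(L_1),\quad T_1:=2r_1,\quad K:=T_1^2,\quad L:=3r_1C_3,\quad r_2:=r(L).
\]
Assume that $\Omega_0$ holds and that the event in Proposition~\ref{prop:key} fails
both for the pair $(L_1,T_1)$ and for all pairs $(L,T)$ with $T\in[1,e^{Rd}]$ a power of
two. This excludes probability at most $\Prob(\Omega_0^c)+Cde^{-n}$, which is
negligible. Let $x$ and $u$ be as in the theorem.

\smallskip\noindent\underline{Step 1: Rescaling.}
Choose $\sigma>0$ so that $z=\sigma x$ satisfies
\begin{equation}\label{eq:normalize}
\sum_{j=1}^n\min\{z_j^2,d/K\}=n.
\end{equation}
The left side is continuous in $\sigma$, vanishes at $0$, and is at least
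$\ell d/K\ge n$ at $\sigma=\sqrt d/b$. So we may take $\sigma\le\sqrt d/b$. Also
$\sigma=\|z\|\ge\sqrt n$.

We check that $z\in\mathcal G$. First,
$\|z\|_\infty\le\sqrt d/b=n^{1/2+o(1)}d^2\le e^d$. Next, by \eqref{eq:normalize}, at most
$\ell$ coordinates have $z_j^2\ge d/K$. Apply Jensen's inequality to the $\ell$ largest
coordinates and $\log(1+t)\le t$ to the others. Since
$\sigma^2/\ell\le pd/b^2=n^{o(1)}d^5=e^{o(d)}$ and $\ell\le2Kn/d$, we get
\[
\sum_j\log(1+z_j^2)\le n+\ell\log(1+\sigma^2/\ell)=n+o(n)\le2n.
\]

Put $w=\sigma u$. As $Q(x,u)=Q(z,w)$ and $\sigma\le\sqrt d/b$, it suffices to prove that
\begin{equation}\label{eq:goal}
Q(z,w)\le Lw/\sqrt d.
\end{equation}
This is trivial if $w>\sqrt d$. So we assume that $\|Az\|\le w\le\sqrt d$.

\smallskip\noindent\underline{Step 2: Low frequencies.}
Apply Theorem~\ref{thm:Rogozin} to the terms of $\ip Xz$ with $z_j\ne0$, taking
$u_j=\frac13\min\{|z_j|,\sqrt d/T_1\}$. The concentration function of the $j$th term at
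radius $u_j$ is $1-p$. So \eqref{eq:normalize} gives
\[
Q\big(z,\sqrt d/T_1\big)\le\frac{L_1\sqrt d/T_1}{\sqrt{pn}}=\frac{L_1}{T_1}.
\]
Also $\|Az\|\le\sqrt d\le\sqrt{dn}/T_1$. Thus \eqref{eq:key} holds for $(L_1,T_1)$, and $z$
is not $(r_1,2r_1)$-resonant. By Lemma~\ref{lem:nonres}(ii), $\psi_z\ge1/(2r_1^2)$ on
$[1,2]$. For $0<\theta\le1$, the integer $m=\lceil1/\theta\rceil$ has $m\theta\in[1,2]$, so
by \eqref{eq:dilate},
\[
\psi_z(\theta)\ge\frac1{2r_1^2m^2}\ge\frac{\theta^2}{9r_1^2}.
\]
Lemma~\ref{lem:Fourier} with $\alpha=1/(3r_1)$ now shows, for $1\le T\le e^{Rd}$:
\begin{equation}\label{eq:implication}
\text{if $z$ is not $(r_2,T)$-resonant, then }
Q(z,u')\le\frac{Lu'}{\sqrt d}\text{ for all }u'\ge\frac{r_2}T.
\end{equation}

\smallskip\noindent\underline{Step 3: Induction on the scale.}
Let $T_*=\min\{e^{Rd},\sqrt{dn}/w\}\ge1$. We claim that $z$ is not $(r_2,T)$-resonant for
any power of two $T\in[1,T_*]$. This is clear for $T=1$, since $r_2\ge3$. Let
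$2\le T\le T_*$, and suppose that the claim holds for $T/2$. As $\sqrt d\ge2r_2$, we can
apply \eqref{eq:implication} at $T/2$ with $u'=\sqrt d/T$, which gives
$Q(z,\sqrt d/T)\le L/T$. Moreover $\|Az\|\le w\le\sqrt{dn}/T$. So \eqref{eq:key} holds for
$(L,T)$, and $z$ is not $(r_2,T)$-resonant.

Finally, let $T$ be the largest power of two in $[1,T_*]$. Since
$w\ge\sqrt n\,e^{-Rd}$, we have $wT\ge wT_*/2\ge\sqrt n/2\ge r_2$. So
\eqref{eq:implication} applies with $u'=w$ and gives \eqref{eq:goal}. \qed

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$, $L$ and $\ell$ from Theorem~\ref{thm:spread}. We may assume that $t\le1$. Put
\[
s:=\frac{tb^2}{4Ld}<b,\qquad u:=\max\{2s/b,\,e^{-Rd}\},
\]
and let $\mathcal U$ be the deterministic set of unit vectors $v$ with $Q(v,u)\le Lu/b$.

For each $i$, look for $v\in\mathcal U$ with $\sum_{j\ne i}\ip{X_j}v^2\le s^2$. If there is
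such a vector, choose one by a rule that depends only on the rows other than $X_i$, and
call it $v_i$. Let $\mathcal E_i$ be the event that $v_i$ exists, $X_i$ is wide and
$|\ip{X_i}{v_i}|\le u$. Conditioning on the other rows shows that
\begin{equation}\label{eq:Ei}
\Prob(\mathcal E_i)\le Lu/b.
\end{equation}

Let $\Omega$ be the event that $\Omega_0$ holds, that the conclusion of
Theorem~\ref{thm:steep} holds for both $A$ and $A^\top$, and that the conclusion of
Theorem~\ref{thm:spread} holds for $A$. Its complement is negligible. Suppose that
$\Omega\cap\ORC$ holds and that $s_{n-\beta+1}(A)\le s$. We show that many of the events
$\mathcal E_i$ occur.

There is a subspace of dimension $\beta$ on which $\|Ax\|\le s\|x\|$. It contains a unit
vector $x$ supported on the set $J$ of Theorem~\ref{thm:steep}, because
$|J|+\beta>n$. Since $\|Ax\|<b$, that theorem gives $x_\ell^*\ge b$. In the same way, there
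is a unit vector $y$ with $\|A^\top y\|\le s$ and $y_\ell^*\ge b$.

As $u\ge\max\{\|Ax\|,e^{-Rd}\}$, Theorem~\ref{thm:spread} shows that $x\in\mathcal U$. So $x$
is a candidate for every $v_i$, and all the $v_i$ exist. By Cauchy--Schwarz,
\[
|y_i|\,|\ip{X_i}{v_i}|
=\Big|\ip{A^\top y}{v_i}-\sum_{j\ne i}y_j\ip{X_j}{v_i}\Big|\le2s.
\]
Hence $\mathcal E_i$ occurs whenever $|y_i|\ge b$ and $X_i$ is wide. There are at least
$\ell-k\ge1/(2p)$ such indices. By Markov's inequality and \eqref{eq:Ei},
\begin{align*}
\Prob\big(\{s_{n-\beta+1}(A)\le s\}\cap\Omega\cap\ORC\big)
&\le2p\sum_{i=1}^n\Prob(\mathcal E_i)\le\frac{2Ldu}b\\
&\le t+\frac{2Ld}{b}\,e^{-Rd}.
\end{align*}
The last term is negligible, since $d/b=n^{1/2+o(1)}d^{5/2}\le e^d$. Using
\eqref{eq:lower}, we conclude that
\[
\Prob\{s_{n-\beta+1}(A)\le s\}\le t+\big(1+Ce^{-d/2}\big)\,\Prob(\ORC^c).
\]
By \eqref{eq:b}, $s\ge t\,n^{-1-C_\beta/\log\log n}d^{-4}$ for a suitable $C_\beta$, and the
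theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BvH16}
A.~S. Bandeira and R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random
matrices with independent entries}, Ann. Probab. 44 (2016), 2479--2506.

\bibitem{BR17}
A. Basak and M. Rudelson, \emph{Invertibility of sparse non-Hermitian matrices},
Adv. Math. 310 (2017), 426--483.

\bibitem{BR21}
A. Basak and M. Rudelson, \emph{Sharp transition of the invertibility of the adjacency
matrices of sparse random graphs}, Probab. Theory Related Fields 180 (2021), 233--308.

\bibitem{BVW10}
J. Bourgain, V.~H. Vu and P.~M. Wood, \emph{On the singularity probability of discrete
random matrices}, J. Funct. Anal. 258 (2010), 559--603.

\bibitem{CV08}
K.~P. Costello and V.~H. Vu, \emph{The rank of random graphs}, Random Structures
Algorithms 33 (2008), 269--285.

\bibitem{Ess66}
C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration
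function}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 5 (1966), 210--216.

\bibitem{FKS22}
A. Ferber, M. Kwan and L. Sauermann, \emph{Singularity of sparse random matrices: simple
proofs}, Combin. Probab. Comput. 31 (2022), 21--28.

\bibitem{Gon26}
S. Gong, \emph{The Spielman--Teng bound with the optimal exponential rate},
arXiv:2612.05941.

\bibitem{GMM21}
V. Guruswami, P. Manohar and J. Mosheiff, \emph{$\ell_p$-spread and restricted isometry
properties of sparse random matrices}, arXiv:2108.13578.

\bibitem{Hal77}
G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number
theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{HSW26}
X. Hu, Z. Song and X. Wu, \emph{Sharp singularity asymptotics for discrete random
matrices}, arXiv:2609.39463.

\bibitem{Hua20}
H. Huang, \emph{Rank of sparse Bernoulli matrices}, arXiv:2009.13726.

\bibitem{JSS20}
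V. Jain, A. Sah and M. Sawhney, \emph{Sharp invertibility of random Bernoulli matrices},
arXiv:2010.06553.

\bibitem{JSS22}
V. Jain, A. Sah and M. Sawhney, \emph{Rank deficiency of random matrices}, Electron.
Commun. Probab. 27 (2022), no.~14, 1--9.

\bibitem{KKS95}
J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random
$\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995), 223--240.

\bibitem{Kom67}
J. Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. 2
(1967), 7--21.

\bibitem{LLTTY19}
A.~E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, \emph{The
smallest singular value of a shifted $d$-regular random square matrix}, Probab. Theory
Related Fields 173 (2019), 1301--1347.

\bibitem{LT22}
A.~E. Litvak and K.~E. Tikhomirov, \emph{Singularity of sparse Bernoulli matrices}, Duke
Math. J. 171 (2022), 1135--1233.

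\bibitem{LTV21}
G.~V. Livshyts, K. Tikhomirov and R. Vershynin, \emph{The smallest singular value of
inhomogeneous square random matrices}, Ann. Probab. 49 (2021), 1286--1309.

\bibitem{Rog61}
B.~A. Rogozin, \emph{On the increase of dispersion of sums of independent random
variables}, Theory Probab. Appl. 6 (1961), 97--99.

\bibitem{RV08}
M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of
random matrices}, Adv. Math. 218 (2008), 600--633.

\bibitem{SW26}
Z. Song and H. Wang, \emph{Rank deficiency of Bernoulli random matrices for growing
corank}, arXiv:2607.00495.

\bibitem{Tao23}
T. Tao, \emph{A Maclaurin type inequality}, arXiv:2310.05328.

\bibitem{TV07}
T. Tao and V. Vu, \emph{On the singularity probability of random Bernoulli matrices},
J. Amer. Math. Soc. 20 (2007), 603--628.

\bibitem{TV09}
T. Tao and V. Vu, \emph{Inverse Littlewood--Offord theorems and the condition number of
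random discrete matrices}, Ann. of Math. (2) 169 (2009), 595--632.

\bibitem{Tik20}
K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. (2) 191
(2020), 593--634.

\end{thebibliography}

\end{document}
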